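\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,algorithm}
\usepackage[noend]{algorithmic}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\CC}{\mathrm{CC}}

\title{The Coordination Complexity of Bipartite Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A coordinator who knows a bipartite graph between $n$ agents and $k\le n$ types of goods broadcasts one message. Each agent then picks a good, using only the message and her own edges. Cummings, Ligett, Radhakrishnan, Roth and Wu showed that a $\rho$-approximate matching requires $\Omega(k/\rho^4)$ bits, and that $O(k\log n)$ bits give a nearly optimal matching when the optimum is much larger than $k$.

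We determine the whole trade-off, up to constant factors in the message length and in the ratio. For $\rho$ between $k^{1/(L+2)}$ and $k^{1/(L+1)}$, with $L\ge1$ fixed, the answer is $k/\rho^{1+1/L}$, so the complexity falls by a polynomial factor at each of the ratios $k^{1/3},k^{1/4},\dots$. A large constant ratio costs $\Theta(k\log\log k)$ bits. For $0\le\eps\le1/4$, ratio $1+\eps$ costs $\Theta(k\log\min\{n,(\log k)/\eps\}+\log\log n)$ bits. Our protocols work for arbitrary supplies.
\end{abstract}

\section{Introduction}

We study the \emph{coordination complexity} of bipartite matching, introduced by Cummings, Ligett, Radhakrishnan, Roth and Wu~\cite{CLRRW}. There are $n$ agents and $k$ types of goods, each in limited supply. An agent knows only which goods she would accept. A coordinator knows everything, and wants to broadcast a short message after which the agents, acting separately, choose a large matching. The length of this message measures how much public information a market needs in order to clear without interaction.

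Cummings et al.\ proved that ratio $\rho$ requires $\Omega(k/\rho^4)$ bits. They also showed that $O(k\log(nk))$ bits suffice for a $1-\widetilde O(\sqrt{k/\OPT})$ fraction of the optimal welfare. These bounds differ by a factor of $\log n$ for constant $\rho$, and by a polynomial factor for polynomial $\rho$. The upper bound also gives no guarantee for one-to-one matchings, where $\OPT\le k$. We close these gaps, and in doing so improve both bounds.

\subsection{Our Results and Techniques}

Let $\CC(n,k,\rho)$ be the number of bits needed for approximation ratio $\rho$ (Section~\ref{sec:prelim} has the definition). For $2\le\rho\le\sqrt k$, let $L=L(k,\rho)\ge1$ be the integer with $\rho^{L+1}\le k<\rho^{L+2}$, and put
\[
\Phi(k,\rho)=\frac k\rho\,\ln\frac1{1-\rho^{-1/L}}+\ln k .
\]
For $\rho>\sqrt k$ put $\Phi(k,\rho)=0$. This function is nonincreasing in $\rho$.

\begin{theorem}\label{thm:main}
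There is an absolute constant $C$ such that for all $n\ge k\ge2$,
\[
\CC(n,k,\rho)\ge\frac{\Phi(k,C\rho)}C\quad(\rho\ge1),
\qquad
\CC(n,k,C\rho)\le C\,\Phi(k,\rho)\quad(\rho\ge2).
\]
The lower bound already holds for one-to-one matchings.
\end{theorem}

For ratios near $1$, a constant factor in $\rho$ is too coarse, and we prove a bound with no slack in the ratio.

\begin{theorem}\label{thm:near}
For all sufficiently large $k$, all $n\ge k$ and all $0\le\eps\le1/4$,
\[
\CC(n,k,1+\eps)=\Theta\Big(k\log\min\Big\{n,\frac{\log k}\eps\Big\}+\log\log n\Big).
\]
\end{theorem}

Some special cases follow. In the second row $C$ is the constant of Theorem~\ref{thm:main}, and in the third row $\alpha$ and $L\ge1$ are fixed.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|l}
\text{ratio}&\text{coordination complexity}\\\hline
\rho=1&\Theta(k\log n)\\
2C\le\rho\le2^{\sqrt{\log k}}&\Theta\big(\frac k\rho\log\big(2+\frac{\log k}{\log^2\rho}\big)\big)\\
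\rho=k^\alpha,\ \frac1{L+2}<\alpha<\frac1{L+1}&\Theta\big(k/\rho^{1+1/L}\big)\\
\rho>C\sqrt k&0
\end{array}
\]
Thus a constant number of bits per good is not enough for any constant ratio. The trade-off also has jumps. For example, ratio $k^{1/3}/C$ needs $\Omega(k^{1/2})$ bits, while ratio $2Ck^{1/3}$ needs only $O(k^{1/3})$.

For the lower bound we place the agents at the leaves of a tree and attach each good to a random node at a hidden depth. We reveal the same random graph in two orders. Read from left to right, picking a good is a bet on where its neighborhood ends. Read from right to left, it is a bet on where the neighborhood begins. Outside a small set of goods, every match wins one of the two bets, and a short message can buy only a few unlikely wins.

For the upper bound in Theorem~\ref{thm:main}, the coordinator simulates rounds in which agents spread their demand and overdemanded goods are closed. Degrees fall geometrically until the demand is well spread. The coordinator then describes only a sample of the open goods, by a hash table whose size is proportional to the number of \emph{closed} goods in the sample. For Theorem~\ref{thm:near} we broadcast coarse prices and coordinate the rounding through the van der Waerden bound on permanents.

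Our bounds locate the jumps only up to a constant factor in $\rho$. For $5/4<\rho<2C$ they give $\Theta(k\log\log k)$ up to an additive $O(\log\log n)$. We do not treat the general convex programs of~\cite{CLRRW}.

\subsection{Related Work}

We know of no earlier improvement on the two bounds of~\cite{CLRRW} for integral matchings. We borrow from that paper the idea of broadcasting regularized dual prices, and the reduction in Remark~\ref{rem:supply}.

A coordination protocol is a restricted online algorithm with advice: it may not remember earlier arrivals. For online matching with $k$ vertices per side, Miyazaki~\cite{Miy} showed that optimality costs $\Theta(k\log k)$ bits. D\"urr, Konrad and Renault~\cite{DKR} showed that a $1-\eps$ fraction needs $\Omega(k\log(1/\eps))$ bits and can be had with $O(k/\eps^5)$. We reuse their triangular gadget. Our $\Omega(k\log\log k)$ bound shows that coordination is strictly harder than online matching with advice. Bounding an exponential moment for each advice string is standard in that literature~\cite{Mik,Cho}, and nested neighborhoods go back to Karp, Vazirani and Vazirani~\cite{KVV}.

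Agrawal, Zadimoghaddam and Mirrokni~\cite{AZM} showed that one weight per good describes a nearly optimal \emph{fractional} matching. Chowdhury~\cite{Cho} notes that this gives $O(k\log((\log k)/\eps))$ bits of advice for divisible demand, and lists the integral case as open. Lemma~\ref{lem:prices} is a version of this known fact. Our contribution there is the rounding. As a by-product, integral online matching has advice complexity $\Theta(k\log(1/\eps))$ for $1/k\le\eps\le1/\log k$.

Dobzinski, Nisan and Oren~\cite{DNO} study agents who talk for $r$ rounds, and obtain ratio $O(k^{1/(r+1)})$ by repeatedly sampling random neighbors. Our simulation builds on their degree-reduction idea. Recursive and layered hard instances for interactive models appear in~\cite{ANRW,MMS}. In those models the algorithm has to discover the graph, whereas our coordinator already knows it.

\section{Preliminaries}\label{sec:prelim}

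A many-to-one matching problem has $n$ agents and $k$ goods with public integer supplies $b_j\ge0$. An instance gives each agent $i$ a neighborhood $N_i\subseteq[k]$. Each agent \emph{picks} one good in $N_i$ or abstains. If $X_j$ agents pick good $j$, the \emph{welfare} is $W=\sum_j\min\{b_j,X_j\}$, and $\OPT$ is its largest possible value. Additional picks never lower the welfare. The \emph{one-to-one} problem has $n=k$ and all $b_j=1$.

\begin{definition}[Coordination Complexity]
In an $\ell$-bit protocol, the coordinator sees the instance and broadcasts at most $\ell$ bits. Agent $i$ then acts on the basis of $i$, $N_i$ and the message. Each party may use private randomness. The protocol has ratio $\rho$ if $\E W\ge\OPT/\rho$ on every instance. We write $\CC(n,k,\rho)$ for the least $\ell$ such that every supply vector admits an $\ell$-bit protocol with ratio $\rho$.
\end{definition}

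Letting an agent know her index only strengthens the lower bounds. Our protocols use the index only when $\OPT<k/\eps^2$ in Section~\ref{sec:near}. Something of the kind is necessary, since agents without indices get only about a $1-1/e$ fraction of the optimum on $K_{k,k}$.

\paragraph{Notation.} We write $\log$ for $\log_2$, and $b(S)=\sum_{j\in S}b_j$. Let $\psi(x)=-\ln(1-e^{-x})$, so the first term of $\Phi$ is $(k/\rho)\,\psi((\ln\rho)/L)$. The function $\psi$ is decreasing, satisfies $\psi(x)\ge e^{-x}$, and is $\Theta(\ln(e/x))$ on $(0,1]$.

\section{Lower Bounds for Bipartite Matchings}\label{sec:lower}

We first record two simple tools. We then prove our main lower bound, and finally add the bounds that matter at the two ends of the range of $\rho$.

\subsection{A Betting Game}

A \emph{profile} is a deterministic rule for each agent, mapping her neighborhood to her action. Once all random bits are fixed, an $\ell$-bit protocol lets the coordinator choose among at most $2^{\ell+1}$ profiles. The next lemma bounds the value of this choice.

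\begin{lemma}\label{lem:max}
If $\E e^{Y_a}\le e^u$ for $a=1,\dots,Q$, then $\E\max_aY_a\le u+\ln Q$.
\end{lemma}
\begin{proof}
By Jensen's inequality, $\exp(\E\max_aY_a)\le\sum_a\E e^{Y_a}$.
\end{proof}

\begin{lemma}\label{lem:bet}
Independent coins, each showing $1$ with probability at most $p$, are revealed in a fixed order. A gambler decides whether to bet on each coin as a function of the earlier coins, and wins the bet if the coin shows $1$. Suppose she wins $S$ bets and loses $F$.
\begin{enumerate}
\item[(a)] If $p=\eta^2$ with $0<\eta<1$, then $\E[\eta^{-S}(1+\eta)^{-F}]\le1$.
\item[(b)] If she makes at most $k$ bets, then $\E[(1+u)^S]\le e^{kpu}$ for every $u\ge0$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (a), each bet multiplies the quantity by a factor of conditional mean at most $\eta^2/\eta+(1-\eta^2)/(1+\eta)=1$. In (b), $(1+u)^S(1+pu)^{-(S+F)}$ is a supermartingale.
\end{proof}

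\subsection{Lower Bound for One-to-One Matchings}

\begin{theorem}\label{thm:lower}
Let $\rho\ge1$, and let $L\ge1$ be an integer with $(3072\rho)^{L+1}\le k$. Every $\ell$-bit protocol with ratio $\rho$ for one-to-one matching, even with shared randomness, satisfies
\[
\ell+1=\Omega\Big(\frac k\rho\,\psi\Big(\frac{\ln(12\rho)}L\Big)\Big).
\]
\end{theorem}

\paragraph{Random Graph Construction $\mathsf{Tree}(k,T,R,h)$.}
Let $T,R\ge1$ be integers with $R^T\le k$, and let $0<h<1$. The nodes of the tree are the strings over $[R]$ of length at most $T$, and the leaves are ordered lexicographically. Put $\lfloor k/R^T\rfloor$ agents at each leaf. This uses $n_0>k/2$ agents, and the others are isolated. Each good $j$ is generated independently as follows.
\begin{itemize}
\item Draw a \emph{level} $s_j\in\{0,\dots,T\}$ with $\Pr[s_j\le r]=(1-h)^{T-r}$.
\item Given $s_j$, draw an \emph{address} $x_j\in\{0,\dots,R\}^T$ with independent digits. The first $s_j$ digits are uniform in $[R]$. Each later digit is $0$ with probability $h/(1+h)$, and otherwise is uniform in $[R]$.
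\item Join $j$ to the agents at leaf $y$ if and only if $y\ge x_j$ in every coordinate and $c(y,x_j)\ge s_j$. Here $c$ is the length of the longest common prefix.
\end{itemize}

\begin{lemma}\label{lem:opt}
$\E\,\OPT\ge k/4$.
\end{lemma}
\begin{proof}
Replace the zeros of $x_j$ by uniform digits from $[R]$, and choose a uniform agent at the resulting leaf. She is adjacent to $j$ and uniform among the $n_0$ agents, independently for different $j$. The number of distinct agents chosen is at most $\OPT$, and its mean is at least $(1-1/e)n_0\ge k/4$.
\end{proof}

Fix a profile, and order the agents by their leaves. For a good $j$ that is picked, let $y$ be the leaf of the first agent who picks it. Call $j$ \emph{timely} if $c(y,x_j)=s_j\ge1$, and \emph{early} if $c(y,x_j)>s_j$. Let $S$ and $F$ count the timely and the early goods. Every other picked good has level $0$, so
\begin{equation}\label{eq:split}
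W\le|\{j:s_j=0\}|+S+F .
\end{equation}
Put $\eta=h^{1/4}$. Reading the graph from left to right bounds $S$ in terms of $F$.

\begin{lemma}\label{lem:forward}
$\E[\eta^{-S}(1+\eta)^{-F}]\le1$.
\end{lemma}
\begin{proof}
Condition on all addresses; the levels remain independent. Let $t_j$ be the length of the longest prefix of $x_j$ without zeros. By Bayes' rule, $s_j$ takes the value $u\in\{0,\dots,t_j\}$ with probability proportional to $w_u$, where
\[
w_0=(1-h)^T,\qquad w_u=h(1-h)^{T-u}(1+h)^u\quad(u\ge1).
\]
Put $a=(1-h)/(1+h)$, and note that $1-a=2h/(1+h)$ lies in $[h,\sqrt h]$. For $1\le r\le t_j$,
\[
\sum_{u\le r}\frac{w_u}{w_r}=\frac{1-a^r}{1-a}+\frac{a^r}h\ge\frac1{1-a}.
\]
Hence $\Pr[s_j=r\mid s_j\le r]\le\sqrt h=\eta^2$. We may therefore generate $s_j$ from independent coins $(j,1),\dots,(j,t_j)$, each showing $1$ with probability at most $\eta^2$: the level is the largest $r$ whose coin shows $1$, or $0$ if there is none.

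Let the \emph{position} of coin $(j,r)$ be the last leaf below the node formed by the first $r$ digits of $x_j$. Reveal the coins in increasing order of position. A leaf $y\ge x_j$ is adjacent to $j$ exactly when all coins $(j,r)$ with $r>c(y,x_j)$ show $0$. These coins have positions before $y$, because $x_j$ is smaller than $y$ in the first digit where they differ. So the actions at $y$ are determined by coins with positions before $y$.

Bet on coin $(j,r)$ if the first agent who picks $j$ sits at a leaf $y$ with $c(y,x_j)=r$. Such a leaf is no later than the position of the coin, so this decision depends only on coins already revealed. When the bet is made, $s_j\le r$. It is won if $j$ is timely and lost if $j$ is early. Every timely or early good receives exactly one bet, and Lemma~\ref{lem:bet}(a) applies.
\end{proof}

Reading the graph from right to left bounds $F$.

\begin{lemma}\label{lem:backward}
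$\E[(1+1/\eta)^F]\le\exp\big(k/(Rh^{5/4})\big)$.
\end{lemma}
\begin{proof}
Condition on all levels and on all address digits, except digit $s_j+1$ of each good with $s_j<T$. Call this digit $\xi_j$, and let $v_j$ be the node formed by the first $s_j$ digits. For $t\in[R]$,
\[
\Pr[\xi_j=t\mid\xi_j\le t]\le\frac{\Pr[\xi_j=t]}{\Pr[\xi_j=0]}=\frac1{hR}.
\]
Generate $\xi_j$ as before from independent coins $(j,1),\dots,(j,R)$, each showing $1$ with probability at most $1/(hR)$. The position of coin $(j,t)$ is now the first leaf below child $t$ of $v_j$, and we reveal the coins in decreasing order of position.

Only leaves below $v_j$ can be adjacent to $j$. For a leaf $y$ below child $t$, adjacency depends on the coins only through the event $\xi_j\le t$, that is, through the coins $(j,t')$ with $t'>t$. So the actions at $y$ are determined by coins with positions after $y$.

Bet on coin $(j,t)$ if some agent below child $t$ of $v_j$ picks $j$. This depends only on coins already revealed, and there are at most $k$ bets. If $j$ is early, then it is picked by an agent below child $\xi_j$, and the bet on $(j,\xi_j)$ is won. So $F$ is at most the number of wins. Apply Lemma~\ref{lem:bet}(b) with $u=1/\eta$.
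\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For every profile,
\[
(S+F)\ln(1/\eta)=\big[S\ln(1/\eta)-F\ln(1+\eta)\big]+F\ln(1+1/\eta).
\]
Fix the random bits of the protocol. Apply Lemma~\ref{lem:max} to each of the two terms on the right, using Lemmas~\ref{lem:forward} and~\ref{lem:backward}, and then average over the random bits. With \eqref{eq:split} this gives
\begin{equation}\label{eq:welfare}
\E W\le k(1-h)^T+\frac4{\ln(1/h)}\Big(\frac k{Rh^{5/4}}+2(\ell+1)\Big).
\end{equation}

It remains to choose the parameters. Let $x=\ln(12\rho)/L$, and set
\[
T=\begin{cases}L&x\ge1,\\ \lceil L\sqrt x\rceil&x<1,\end{cases}
\qquad h=1-(12\rho)^{-1/T},\qquad R=\Big\lceil\frac{48\rho}{h^{5/4}(1-h)}\Big\rceil .
\]
We claim that $h^{-T}\le16^L$ and $\ln(1/h)=\Omega(\psi(x))$. If $x\ge1$, both follow from $h=1-e^{-x}\ge1/2$. If $x<1$, then $L\sqrt x\ge1$, so $T\le2L\sqrt x$ and $\ln(12\rho)/T\in[\sqrt x/2,\sqrt x]$. Thus $\ln(1/h)\ge\psi(\sqrt x)=\Omega(\psi(x))$. Also $h\ge\sqrt x/4$, so
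\[
T\ln(1/h)\le2L\sqrt x\,\ln(4/\sqrt x)\le2L\ln4 .
\]
This proves the claim. Since $T\le L$, we get $R^T\le(96\rho)^L\cdot32^L\cdot12\rho\le k$, and the construction is valid.

In \eqref{eq:welfare} the first term equals $k/(12\rho)$. The term involving $R$ contributes at most $k/(12\rho)$, since $\ln(1/h)\ge1-h$. By Lemma~\ref{lem:opt}, $\E W\ge k/(4\rho)$. Therefore $\ell+1\ge k\ln(1/h)/(96\rho)$.
\end{proof}

For $\rho$ close to $\sqrt k$ this bound is only a constant. The following lemma supplies the second term of $\Phi$, and is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:logk}
There is a constant $C_0$ such that every protocol for one-to-one matching with ratio $1\le\rho\le\sqrt k/C_0$ uses $\Omega(\log k)$ bits.
\end{lemma}

\subsection{Lower Bounds for Many-to-One Matchings}

Adding isolated agents extends the bounds above to every $n\ge k$. Large supplies do not make the problem easier.

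\begin{remark}\label{rem:supply}
As in~\cite{CLRRW}, a protocol with ratio $\rho$ for $bk$ agents and $k$ goods of supply $b$ gives a one-to-one protocol of the same length with ratio $2\rho$. Make $b$ copies of each agent, and let each agent imitate a random copy of herself. The copied instance has optimum at least $b\,\OPT$. A good picked by $X$ copies is picked with probability at least $1-e^{-X/b}\ge\min\{b,X\}/(2b)$.
\end{remark}

Two more bounds are needed when the ratio is close to $1$. Their proofs are also in Appendix~\ref{app}.

\begin{lemma}\label{lem:gadget}
Let $n\ge k\ge2$. If $N=\min\{n,1/\eps\}$ exceeds a suitable absolute constant, then $\CC(n,k,1+\eps)=\Omega(k\log N)$.
\end{lemma}

\begin{lemma}\label{lem:names}
If $n\ge k\ge2$ and $\rho<4/3$, then $\CC(n,k,\rho)\ge\log\log n-1$.
\end{lemma}

\section{Coordination Protocol for Large Approximation Ratios}\label{sec:large}

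\begin{theorem}\label{thm:upper}
For every $\rho\ge2$ and every supply vector, there is a protocol with ratio $O(\rho)$ that uses $O(\Phi(k,\rho))$ bits.
\end{theorem}

The protocol has two steps. The coordinator first simulates a process that finds goods over which demand spreads well. He then compresses the outcome.

If $\rho\le\sqrt k$, set
\[
L=L(k,\rho),\qquad M=\min\{L,\lfloor\log\rho\rfloor\},\qquad r=\lceil L/M\rceil,\qquad K=\rho^{1/M}.
\]
If $\rho>\sqrt k$, set $L=M=0$, $r=1$ and $K=2$. Put $p_a=K^{-a}$ for $a=0,\dots,M$. In both cases
\[
K\ge2,\qquad rM\ge L,\qquad \sum_a1/p_a\le2\rho,\qquad \rho^{L+2}>k,
\]
and $K<4$ if $r>1$. Write $V=\OPT$, which we may assume is positive, and let $m=V/(64\rho)$. When $L\ge1$, a good is \emph{eligible} if $b_j\ge V/(2k)$. When $L=0$, every good of positive supply is eligible.

\subsection{Closing Overdemanded Goods}

\begin{algorithm}[H]
\caption{The coordinator's simulation}\label{alg:close}
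\begin{algorithmic}
\STATE Declare all eligible goods open
\FOR{epoch $a=0,\dots,M$}
\STATE Set $\lambda_j=0$ for every good $j$
\FOR{round $t=1,\dots,r$}
\STATE For each agent $i$, let $d_i$ be the total supply of the open goods in $N_i$
\STATE For each $i$ and each open $j\in N_i$, let $x_{ij}=\min\{p_a,b_j/d_i\}$ and add $x_{ij}/r$ to $\lambda_j$
\STATE \textbf{if} $\sum_j\min\{p_ab_j,\lambda_j\}\ge m$ \textbf{then} halt
\STATE Close every open good $j$ with $\lambda_j\ge p_ab_j$
\ENDFOR
\ENDFOR
\end{algorithmic}
\end{algorithm}

Goods are closed only after the halting test has failed. Hence
\begin{equation}\label{eq:closed}
\text{the goods closed in epoch $a$ have total supply less than } m/p_a .
\end{equation}

\begin{lemma}\label{lem:halt}
The halting test of Algorithm~\ref{alg:close} succeeds in some round.
\end{lemma}
\begin{proof}
Suppose it never does. Fix an optimal matching, and let $I$ be the set of agents whose partner has supply at least $V/(2k)$ and is never closed. By \eqref{eq:closed},
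\[
|I|\ge V-V/2-2m\rho\ge V/4 .
\]
Every $i\in I$ has $d_i\ge V/(2k)$ throughout, including after the last round.

Let $\gamma_i^{a,t}\in(0,1]$ be the factor by which the closings in round $t$ of epoch $a$ multiply $d_i$. Then $\min\{p_a,\gamma_i^{a,t}\}$ is at most the sum of $x_{ij}$ over the goods $j$ that survive this round. The load that a good receives in the rounds of the epoch that it survives is at most $p_ab_j$, and also at most its final $\lambda_j$. The test fails in the last round of the epoch, so for a uniformly random $i\in I$,
\[
\E\sum_{t=1}^r\min\{p_a,\gamma_i^{a,t}\}\le\frac{rm}{|I|}\le\frac r{16\rho}.
\]

Call a round \emph{fast} for $i$ if $\gamma_i^{a,t}<p_a/2$, and \emph{slow} otherwise. The expected number of slow rounds is at most $\sum_ar/(8\rho p_a)\le r/4$. The expected sum of $\gamma_i^{a,t}$ over the fast rounds is at most $r(M+1)/(16\rho)$. By Markov's inequality, some $i\in I$ has fewer than $r$ slow rounds, and has a sum of at most $r(M+1)/(8\rho)$ over her fast rounds.

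This agent has at least $rM+1\ge\max\{L+1,\,r(M+1)/2\}$ fast rounds. Their factors have mean at most $1/\rho$, so their product is at most $\rho^{-(L+1)}$ by the AM--GM inequality. Moreover, epoch $0$ contains a fast round, so $d_i$ at least halves in that epoch. By \eqref{eq:closed} it drops there by less than $m$, so its initial value is at most $2m$. Its final value is therefore at most
\[
2m\rho^{-(L+1)}=\frac V{32\rho^{L+2}}<\frac V{2k},
\]
a contradiction.
\end{proof}

\subsection{Compressing the Simulation}

Suppose the simulation halts in round $\tau$ of epoch $a$, and write $p=p_a$. For $t\le\tau$, let $O_t$ be the set of goods open at the start of round $t$ of this epoch. Let $d_i^t$ and $x_{ij}^t$ be the values in that round, with $x_{ij}^t=0$ unless $j\in N_i\cap O_t$. Let $U$ be the set of eligible goods outside $O_\tau$. The message is a variant of a Bloom filter~\cite{Blo}.

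\begin{algorithm}[H]
\caption{Coordination protocol for ratio $O(\rho)$}\label{alg:hash}
\begin{algorithmic}
\STATE Let $P$ be the least power of two that is at least $\max\{4|U|,1/p\}$, and let $B=\lceil pP\rceil$
\STATE Draw a pairwise independent hash function $H:[k]\to[P]$ with uniform marginals
\STATE Label each bucket $c\in[B]$ with the largest $t\le\tau$ such that all eligible goods in $H^{-1}(c)$ lie in $O_t$, or with $0$ if there is no such $t$
\STATE \textbf{Broadcast} an eligible good of least supply, $P$, $B$, $H$ and the labels
\STATE \textbf{Decode:} let $S_t$ be the set of eligible goods in buckets with label at least $t$. Agent $i$ draws $t\in[r]$ uniformly and picks $j\in N_i\cap S_t$ with probability proportional to $b_j$, abstaining if this set is empty
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:length}
The message has $O(\Phi(k,\rho))$ bits.
\end{lemma}
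\begin{proof}
If $L=0$, then $U$ is empty and $P=B=1$. The decoding rule does not depend on the instance, so nothing is sent.

Let $L\ge1$. If $r=1$, then $U$ was closed in earlier epochs, and \eqref{eq:closed} gives $b(U)\le2mK^{a-1}$. If $r>1$, then $b(U)\le2mK^a\le8mK^{a-1}$. Eligible goods have supply at least $V/(2k)$, so in both cases $p|U|\le k/(4\rho K)$. Hence
\[
B\le2pP\le\frac{4k}{\rho K}+4 .
\]
Since $P=O(k)$, everything but the labels takes $O(\log k)$ bits. The labels take $B\lceil\log(r+1)\rceil$ bits, and $r\le\log k$. Put $x=(\ln\rho)/L$. If $r=1$, then $1/K=e^{-x}\le\psi(x)$. If $r>1$, then $x<1$ and $r\le4L/\log\rho\le4/x$, so $\log(r+1)=O(\psi(x))$.
\end{proof}

\begin{lemma}\label{lem:value}
The expected welfare is at least $m/136$.
\end{lemma}
\begin{proof}
Fix a good $j$ with final load $\lambda_j=\frac1r\sum_{t\le\tau}\sum_ix_{ij}^t>0$. With probability $B/P\in[p,2p]$ we have $H(j)\le B$. Condition on such a value of $H(j)$.

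With probability at least $3/4$, no other good of $U$ shares the bucket of $j$. In that case $j\in S_t$ for every $t\le\tau$ with $j\in O_t$.

Call a pair $(i,t)$ with $x_{ij}^t>0$ \emph{crowded} if the goods of $(N_i\cap O_t)\setminus\{j\}$ that hash into $[B]$ have total supply above $16pd_i^t$. By pairwise independence and Markov's inequality, this has probability at most $1/8$. So with probability at least $3/4$, the uncrowded pairs account for at least half of $\lambda_j$.

Suppose both events hold. Since $S_t\subseteq O_t$, for an uncrowded pair $(i,t)$ the probability that agent $i$ draws $t$ and picks $j$ is at least
\[
\frac1r\cdot\frac{b_j}{b_j+16pd_i^t}\ge\frac{x_{ij}^t}{17rp}.
\]
Given $H$, the number $X_j$ of agents who pick $j$ is thus a sum of independent indicators with mean $\mu\ge\lambda_j/(34p)$. Sending each of these agents to a random one of $b_j$ bins and counting the nonempty bins shows that
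\[
\E[\min\{b_j,X_j\}\mid H]\ge b_j(1-e^{-\mu/b_j})\ge\tfrac12\min\{b_j,\mu\}.
\]
The favorable case has overall probability at least $p/2$. So $j$ contributes at least $\min\{pb_j,\lambda_j\}/136$ to the expected welfare. Summing over $j$ and using the halting condition finishes the proof.
\end{proof}

Lemmas~\ref{lem:halt}, \ref{lem:length} and~\ref{lem:value} prove Theorem~\ref{thm:upper}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound is Theorem~\ref{thm:upper}. For the lower bound let $C_1=\max\{3072,C_0\}$. If $C_1\rho>\sqrt k$, then $\Phi(k,C_1\rho)=0$. Otherwise, Theorem~\ref{thm:lower} with $L=L(k,C_1\rho)$ and Lemma~\ref{lem:logk} together give $\CC(n,k,\rho)=\Omega(\Phi(k,C_1\rho))$. Since $\Phi$ and $\CC$ are nonincreasing in $\rho$, one large constant $C$ serves for both bounds.
\end{proof}

\section{Coordination Protocol for Nearly Optimal Matchings}\label{sec:near}

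\begin{theorem}\label{thm:nearupper}
For $n\ge k\ge2$ and $0<\eps\le1/4$, there is a protocol with expected welfare at least $(1-\eps)\OPT$ that uses $O(k\log((\log k)/\eps)+\log\log n)$ bits. If $\OPT<k/\eps^2$, it is deterministic and has welfare at least $\OPT-\lfloor\eps\,\OPT\rfloor$.
\end{theorem}

Fix an optimal matching, of size $V\ge1$. Let $I$ be the set of matched agents, $r_j\le b_j$ the number matched to good $j$, and $J=\{j:r_j\ge1\}$. We count only picks by agents in $I$. The other agents follow the same rule, abstaining if they have no neighbor in $J$, and can only add welfare.

\subsection{Coordination through Coarse Prices}

Given prices $y\in\mathbb R^J$, let $q_i(y)$ be the distribution on $N_i\cap J$ with $q_{ij}(y)$ proportional to $e^{-y_j}$. A \emph{fractional matching} is a nonnegative matrix on $I\times J$, supported on edges, with row sums at most $1$ and column sums at most $r_j$.

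\begin{lemma}\label{lem:prices}
There are prices $\hat y$ and a fractional matching $x$ of total weight at least $(1-\eps^3)V$ such that $q_{ij}(\hat y)\ge e^{-\eps^2}x_{ij}$ for all $i,j$. The pair $(J,\hat y)$ can be written with $O(k\log((\log k)/\eps))$ bits.
\end{lemma}
\begin{proof}
Let $\Lambda=\eps^{-3}\ln k$, and let $y\in[0,\Lambda]^J$ minimize
\[
\Psi(y)=\sum_{i\in I}\ln\sum_{j\in N_i\cap J}e^{-y_j}+\sum_{j\in J}r_jy_j .
\]
Put $\lambda_j=\sum_{i\in I}q_{ij}(y)$, so that $\partial_j\Psi=r_j-\lambda_j$. By minimality, $y_j=\Lambda$ if $\lambda_j>r_j$, and $y_j=0$ if $\lambda_j<r_j$. Keeping only the partner of $i$ in each inner sum shows that $\Psi(y)\ge0$. On the other hand, writing $\mathrm{Ent}$ for entropy in nats,
\[
\Psi(y)=\sum_{i\in I}\mathrm{Ent}(q_i(y))-\sum_j(\lambda_j-r_j)y_j\le V\ln k-\Lambda\sum_j(\lambda_j-r_j)_+ .
\]
So the total excess demand is at most $\eps^3V$. Scaling each overfull column of $q(y)$ down to $r_j$ gives $x$. Round each $y_j$ down to a multiple of $\eps^2$ to get $\hat y$. This shrinks each $q_{ij}$ by a factor of at most $e^{\eps^2}$, and leaves $O(\eps^{-5}\log k)$ possible values per good.
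\end{proof}

\subsection{Coordinated Rounding}

When $V$ is small, independent sampling from $q(\hat y)$ may be poor on average. We show that it is nearly perfect with probability $\eps^{O(k)}$. We use the theorem of Egorychev~\cite{Ego} and Falikman~\cite{Fal}: every $N\times N$ doubly stochastic matrix has permanent at least $N!/N^N\ge e^{-N}$. The consequence \eqref{eq:vdw} below is known; see Gurvits~\cite{Gur} for more general bounds.

\begin{lemma}\label{lem:round}
Suppose $V<k/\eps^2$, and let $D=\lfloor\eps V\rfloor$. If the agents of $I$ sample independently from $q(\hat y)$, and $X_j$ of them pick $j$, then $\sum_j\min\{r_j,X_j\}\ge V-D$ with probability at least $\pi=\eps^{O(k)}$.
\end{lemma}
\begin{proof}
The bipartite matching polytope is integral, so $x$ is a convex combination of integral matchings. By Markov's inequality, those that leave more than $D$ agents of $I$ unmatched have total weight at most $\eps^2$. Discard them and renormalize. This gives a fractional matching $z\le x/(1-\eps^2)$ of weight at least $V-D$, and $q_{ij}(\hat y)\ge e^{-3\eps^2}z_{ij}$.

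Add a dummy column $0$ with $r_0=D$ and $z_{i0}=1-\sum_{j\in J}z_{ij}$. The unused capacities of the columns are nonnegative and add up to $D$. Share them equally among $D$ dummy rows. Now each of the $N=V+D$ rows sums to $1$, and column $j$ sums to $r_j$. Delete column $0$ if $D=0$.

Splitting column $j$ into $r_j$ equal columns gives a doubly stochastic matrix $A$. If the rows sample columns independently according to $z$, then every column $j$ is sampled exactly $r_j$ times with probability
\begin{equation}\label{eq:vdw}
\operatorname{per}(A)\prod_j\frac{r_j^{r_j}}{r_j!}\ \ge\ \prod_j\frac{r_j^{r_j}e^{-r_j}}{r_j!}\ \ge\ \prod_j\frac1{e\sqrt{r_j}} .
\end{equation}
In that event at least $V-D$ real agents sample real goods, and no capacity is exceeded.

Because $q_{ij}(\hat y)\ge e^{-3\eps^2}z_{ij}$, agent $i$ can sample from $q_i(\hat y)$ as follows. She draws from $z$ and tosses an independent coin with success probability $e^{-3\eps^2}$. If the coin succeeds and she drew a real good, she keeps it. Otherwise she draws from the remaining mass of $q_i(\hat y)$. All coins succeed with probability $e^{-3\eps^2V}\ge e^{-3k}$.

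Finally, $\ln r_j\le\ln\eps^{-2}+\eps^2r_j$, there are at most $k+1$ columns, and $\sum_jr_j\le2k/\eps^2$. So the right side of \eqref{eq:vdw} is at least $\eps^{O(k)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nearupper}]
The coordinator broadcasts $(J,\hat y)$ and says whether $V\ge k/\eps^2$.

If $V\ge k/\eps^2$, each agent samples privately from $q_i(\hat y)$. The number who pick $j$ dominates a sum $X_j$ of independent indicators with mean $\mu_j=e^{-\eps^2}\sum_ix_{ij}\le b_j$. We have
\[
\E\min\{\mu_j,X_j\}=\mu_j-\tfrac12\E|X_j-\mu_j|\ge\mu_j-\tfrac12\sqrt{\mu_j}.
\]
By Cauchy--Schwarz, the expected welfare is at least $(1-2\eps^2)V-\frac12\sqrt{kV}\ge(1-\eps)V$.

If $V<k/\eps^2$, we use the sampling argument of Newman~\cite{New}. A \emph{seed} $\omega\in[0,1]^n$ tells agent $i$ to take the $\omega_i$-quantile of $q_i(\hat y)$. A \emph{configuration} lists the agents of $I$ with their neighborhoods and partners. There are at most $\Gamma=(1+nk2^k)^{k/\eps^2}$ configurations, and we fix one choice of $\hat y$ for each.

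For each configuration, a uniform seed gives the event of Lemma~\ref{lem:round} with probability at least $\pi$. By a union bound, some list of $\lceil\pi^{-1}\ln\Gamma\rceil+1$ seeds contains a successful seed for every configuration. This list is part of the protocol, and the coordinator names a successful seed with $O(k\log(1/\eps)+\log\log n)$ bits.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:near}]
For the upper bound, use Theorem~\ref{thm:nearupper} with accuracy $\eps'=\max\{\eps/2,1/(2n)\}$. If $\eps'=\eps/2$, the ratio is at most $1+\eps$. If $\eps'=1/(2n)$, then $\OPT<k/\eps'^2$ and $\lfloor\eps'\OPT\rfloor=0$, so the matching is optimal. In both cases $\log((\log k)/\eps')=O(\log\min\{n,(\log k)/\eps\})$.

For the lower bound, Theorem~\ref{thm:lower} with $\rho=5/4$ and $L=\Theta(\log k)$ gives $\Omega(k\log\log k)$. Combine this with Lemmas~\ref{lem:gadget} and~\ref{lem:names}, using
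\[
\log\min\{n,(\log k)/\eps\}\le\log\log k+\log\min\{n,1/\eps\}.\qedhere
\]
\end{proof}

\appendix
\section{Missing Proofs from Section~\ref{sec:lower}}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:logk}]
Let $d=\lfloor\sqrt{k/8}\rfloor$, $Q=2^{\ell+1}$ and $\gamma=1/\ln Q$. We show that $Q\ln Q\le d/4$ forces $\rho\ge d/38$. The lemma then follows by taking $C_0$ large.

Draw a uniform sequence $w_1,\dots,w_{2d}$ of distinct goods, and put $A_t=\{w_1,\dots,w_{d+t}\}$. Form $d$ groups of $d$ agents, leaving the others isolated. Agent $i$ in group $t\in[d]$ independently draws a uniform good $u_i\notin A_{t-1}$, and has $N_i=A_{t-1}\cup\{u_i\}$. Let $p_{\mu,i}(N,u)$ be the probability that she picks $u$, given neighborhood $N$ and message $\mu$.

Call $i$ \emph{lucky} if $p_{\mu,i}(N_i,u_i)>\gamma$ for some $\mu$. Given $N_i$, the good $u_i$ is uniform in $N_i$, so $i$ is lucky with probability at most $Q/(\gamma d)\le1/4$. Our instance is obtained by deleting all edges at lucky agents. The good $u_i$ equals an earlier $u_{i'}$ with probability at most $d^2/(k-2d)\le1/4$. Hence $\E\,\OPT\ge d^2/2$.

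For a fixed message $\mu$, define
\[
\alpha_t(u)=\frac1{\gamma d}\sum_{i\text{ in group }t}\min\{\gamma,\,p_{\mu,i}(A_{t-1}\cup\{u\},u)\}\in[0,1],
\]
\[
X=\sum_t\alpha_t(w_{d+t}),\qquad
Y=\sum_t\E_{u\notin A_{t-1}}\alpha_t(u),\qquad
Z=\frac1{\gamma d}\sum_i\min\{\gamma,\,p_{\mu,i}(N_i,u_i)\}.
\]
Given the instance and the message $\mu$, the expected welfare is at most $2d+\gamma dZ$. Any random variable $\xi\in[0,1]$ satisfies $\E e^\xi\le e^{2\E\xi}$ and $\E e^{-\xi}\le e^{-\E\xi/2}$. We use this three times.
\begin{itemize}
\item Given the sequence $w$, the terms of $Z$ are independent and have total mean $Y$. So $\E e^{Z-2Y}\le1$.
\item Given $A_0,\dots,A_{t-1}$, the good $w_{d+t}$ is uniform outside $A_{t-1}$. So $\E e^{Y/2-X}\le1$.
\item Given $A_t,\dots,A_d$, the good $w_{d+t}$ is uniform in $A_t$. Since $\sum_up_{\mu,i}(A_t,u)\le1$, the term $\alpha_t(w_{d+t})$ has conditional mean at most $1/(\gamma d)$. So $\E e^X\le e^{2/\gamma}=Q^2$.
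\end{itemize}
Write $Z=(Z-2Y)+4(Y/2-X)+4X$ and apply Lemma~\ref{lem:max} to each part. This gives $\E\max_\mu Z\le17\ln Q$. The expected welfare is therefore at most $19d$, and $\rho\ge d/38$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gadget}]
Let $t=\lfloor\sqrt N/8\rfloor$. We use $g$ disjoint, independent random gadgets. Each has at most $2t$ agents, all of whom can be matched. Suppose that any fixed profile \emph{solves} a gadget, by matching all its agents, with probability at most $\pi$. For a fixed profile these events are independent.

A protocol with ratio $1+\eps$ leaves at most $2tg\eps\le g/4$ gadgets unsolved in expectation. So for some fixing of its random bits, it solves at least half of them with probability at least $1/2$. A union bound over profiles and sets of gadgets gives $1/2\le2^{\ell+1}2^g\pi^{g/2}$, that is,
\[
\ell\ge\tfrac g2\log(1/\pi)-g-2 .
\]

If $k\ge\sqrt N$, take $g=\lfloor k/t\rfloor$ triangular gadgets as in~\cite{DKR}. Each has $t$ goods of unit supply in a random order, and its $a$th agent is adjacent to the first $a$ goods. To solve it, agent $a$ must pick the $a$th good. Working down from $a=t$, a profile does so for at most one order. Thus $\pi\le1/t!$.

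If $k<\sqrt N$, then $kt\le n$. Take $g=\lfloor k/2\rfloor$ gadgets, each with two goods of supply $t$ and $2t$ agents. The first $t$ agents are adjacent to both goods. Of the other $t$, a uniformly random number $a\in\{0,\dots,t\}$ are adjacent only to the first good, and the rest only to the second. The profile fixes how the first $t$ agents split, so it succeeds for at most one $a$. Thus $\pi\le1/(t+1)$.

In both cases $\ell=\Omega(k\log t)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:names}]
Fix two goods of unit supply. Let $p_i(\mu)$ be the probability that agent $i$ picks the first of them when she is adjacent to exactly these two and the message is $\mu$. We may assume that she otherwise picks the second.

If $n>2^{2^{\ell+1}}$, there are two agents $i,i'$ such that for every $\mu$, the numbers $p_i(\mu)$ and $p_{i'}(\mu)$ are both at least $1/2$ or both below it. Join these agents to both goods and isolate everyone else. Whatever the message, they collide with probability
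\[
\tfrac12+2\big(p_i(\mu)-\tfrac12\big)\big(p_{i'}(\mu)-\tfrac12\big)\ge\tfrac12 .
\]
The expected welfare is at most $3/2$ while $\OPT=2$, so $\rho\ge4/3$.
\end{proof}

\end{document}
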